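\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\def\ZZ{\mathbb{Z}}
\def\Hom{\mathcal{H}}
\def\CC{\mathcal{C}}
\def\FF{\mathcal{F}}
\def\Cube{\mathrm{Cube}}
\def\tilsig{\tilde{\sigma}}
\def\tiltau{\tilde{\tau}}

\begin{document}

\title[Folding leaves in discrete cubical homology]
{On Folding Leaves and the Vanishing of Discrete Singular Cubical Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Barcelo, Greene, Jarrah, and
Welker that a graph with no $3$-cycles or $4$-cycles has no discrete cubical
homology above dimension $1$. A singular cube in such a graph lifts to a
finite tree, and folding in leaves of this tree replaces any cycle by a
homologous cycle whose trees are smaller. The proof is self-contained and uses
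neither subdivision nor group homology.
\end{abstract}


\maketitle

\section{Introduction}

The subject of this paper is the discrete singular cubical homology
$\Hom^\Cube(G)$ of a graph $G$. It was introduced by Barcelo, Capraro, and
White \cite{BCW} as a companion to the discrete homotopy theory of Barcelo,
Kramer, Laubenbacher, and Weaver \cite{BKLW}. In both theories triangles and
squares behave as though they were filled in, so one expects a graph having
neither to behave like a $1$-dimensional space. This is not visible from the
chain groups: a single edge already carries non-degenerate cubes of every
dimension. Our purpose is to give a short and direct proof of the following
result, which Barcelo, Greene, Jarrah, and Welker conjectured in \cite{BGJW19}
and proved in \cite[Theorem 1.1]{BGJW21}.

\begin{Theorem}\label{main}
If a graph $G$ has no cycle of length $3$ or $4$, then
$\Hom_d^\Cube(G)=(0)$ whenever $d\ge 2$.
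\end{Theorem}

The proof in \cite{BGJW21} lifts each cube to the universal covering tree of
$G$, subdivides it, averages and rounds in the metric tree, and builds a chain
homotopy on a grid. Lutz \cite{Lutz} obtained the analogous theorem for
discrete homotopy groups, also by lifting to a tree. The shortest earlier proof
of Theorem~\ref{main} that we know is due to Jamil and Behrens
\cite[Theorem 4.1]{JB}. Starting from the lifting lemma of \cite{BGJW21}, they
identify the chains of $G$ with the coinvariants of the chains of the covering
tree under the fundamental group $\pi$. The chains of the tree are free
$\ZZ[\pi]$-modules, and they are acyclic by discrete homotopy invariance and a
direct limit. The theorem then follows because any free resolution computes
the homology of $\pi$, which is also the homology of $G$ as a topological
space. Their argument determines the groups in dimensions $0$ and $1$ as well.

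Our only tool, apart from lifting, is the prism obtained by pushing a leaf of a
tree onto its neighbor. This prism is already present in the argument just
described, since it is how finite trees are shown to be acyclic
\cite[\S 3 and Corollary 4.3]{BGJW19}. We observe that it proves the whole
theorem if each cube is allowed to use the leaves of \emph{its own} lifted
image. The resulting prisms do not fit together along faces, but they fail to
do so only where the lifted image is smaller, and this is enough for an
induction. Thus we need no resolutions, no homology of groups or spaces, and no
prior knowledge of the homology of trees. The idea of lifting comes from
\cite{BGJW21}, and attaching a contractible piece to each generator is in the
spirit of the classical method of acyclic carriers \cite[\S 13]{Mu}. No result
from these sources is assumed.

Section 2 fixes notation. Section 3 proves the lifting lemma, and Section 4
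constructs the prisms and proves Theorem~\ref{main}. Section 5 contains some
remarks on the argument.

\section{Background: singular cubes and their boundaries}

Graphs are simple and undirected, and may be infinite. Coefficients lie in an
arbitrary commutative ring $R$ with identity. We write $u\simeq v$ when the
vertices $u$ and $v$ are equal or adjacent, and a \emph{graph map} is a map of
vertex sets that preserves $\simeq$.

Let $Q_d$ be the graph on $\{0,1\}^d$ whose edges join sequences that differ in
one coordinate. A \emph{singular $d$-cube}, or simply a \emph{cube}, in $G$ is
a graph map $\sigma:Q_d\to G$. Its \emph{faces} $f_i^-\sigma$ and
$f_i^+\sigma$ are the $(d-1)$-cubes obtained by setting the $i$th variable
equal to $0$ and to $1$, respectively. We call $\sigma$ \emph{degenerate} if
$f_i^-\sigma=f_i^+\sigma$ for some $i$. In particular, constant cubes of
positive dimension are degenerate.

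\begin{Definition}
Let $\CC_d(G)$ be the free $R$-module on the $d$-cubes in $G$, modulo the span
of the degenerate ones. Then $\Hom^\Cube_d(G)$ is the $d$th homology group of
the complex formed by these modules and the boundary operator
\[
\partial\sigma=\sum_{i=1}^d(-1)^i\big(f_i^-\sigma-f_i^+\sigma\big).
\]
\end{Definition}

This complex is the direct sum of the complexes of the components of $G$. We
therefore assume from now on that $G$ is connected, and that it has no
$3$-cycles or $4$-cycles.

\section{Lifting Cubes to a Tree}

We recall the universal covering tree $T$ of $G$. Its vertices are the
non-backtracking walks in $G$ from a fixed base vertex, and two walks are
adjacent if one extends the other by a single step. The \emph{label} $p(t)$ of
$t\in T$ is the last vertex of the walk $t$. By construction, the graph map
$p:T\to G$ sends the neighbors of $t$ bijectively to the neighbors of $p(t)$.
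In particular, adjacent vertices have different labels.

A \emph{lift} of a graph map $\varphi:X\to G$ is a graph map
$\tilde\varphi:X\to T$ with $p\tilde\varphi=\varphi$. For each $v\simeq p(t)$
there is exactly one $t'\simeq t$ with label $v$. Hence, if $X$ is connected,
two lifts that agree at one vertex are equal. We need two more standard facts.

\begin{enumerate}
\item[(T1)] \emph{If $p(t)=p(t')$, some label-preserving automorphism of $T$
sends $t$ to $t'$.} Indeed, working outward from $t$ gives a lift $T\to T$ of
$p$ sending $t$ to $t'$. By uniqueness, the lift sending $t'$ to $t$ is its
inverse.
\item[(T2)] \emph{Distinct vertices with the same label are at distance at
least $5$.} Indeed, the labels along the path between them form a
non-backtracking walk in $G$ that returns to its starting point. Such a walk
contains a cycle.
\end{enumerate}

The next lemma is essentially \cite[Lemma 4.3(3),(4)]{BGJW21}. We prove it by
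induction on the dimension.

\begin{Lemma}[Lifting]\label{lift}
Every cube $\sigma:Q_d\to G$ has a lift $\tilsig$. Any other lift has the form
$g\tilsig$, where $g$ is a label-preserving automorphism of $T$.
\end{Lemma}

\begin{proof}
The second statement follows from (T1) and uniqueness. The first is clear for
$d=0$. For $d\ge 1$, define the values $\tilsig(0,a)$, $a\in Q_{d-1}$, by
lifting $f_1^-\sigma$. Then let $\tilsig(1,a)$ be the vertex with label
$\sigma(1,a)$ such that $\tilsig(1,a)\simeq\tilsig(0,a)$. It remains to check
that $\tilsig(1,a)\simeq\tilsig(1,b)$ when $a$ and $b$ are adjacent. Take
$t\simeq\tilsig(1,a)$ with label $\sigma(1,b)$. Then
\[
t\simeq\tilsig(1,a)\simeq\tilsig(0,a)\simeq\tilsig(0,b)\simeq\tilsig(1,b),
\]
so $t=\tilsig(1,b)$ by (T2).
\end{proof}

Since $Q_d$ is connected, the image of $\tilsig$ is the vertex set of a finite
subtree of $T$, which we also call the \emph{image} of $\tilsig$.

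\begin{Definition}
The \emph{size} of $\sigma$ is the number of vertices in the image of
$\tilsig$. By Lemma~\ref{lift}, it does not depend on the lift. Let
$\FF_d^k\subseteq\CC_d(G)$ be spanned by the $d$-cubes of size at most $k$.
\end{Definition}

\section{Folding Map for Graphs without $3$-Cycles or $4$-Cycles}

\begin{Theorem}[Folding]\label{fold}
There are linear maps $h:\CC_d(G)\to\CC_{d+1}(G)$, $d\ge 1$, such that every
non-degenerate cube $\sigma$ of dimension $d\ge 2$ and size $k$ satisfies
\[
\sigma-\partial h(\sigma)-h(\partial\sigma)\in\FF_d^{k-1}.
\]
\end{Theorem}

We first explain why this gives the main result.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $d\ge 2$ and let $z\in\CC_d(G)$ be a cycle, so that $z\in\FF_d^k$ for some
$k$. Since $\partial z=0$, Theorem~\ref{fold} shows that the homologous cycle
$z-\partial h(z)$ lies in $\FF_d^{k-1}$. Repeating this, we find that $z$ is
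homologous to a cycle in $\FF_d^1$. Cubes of size $1$ are constant, so
$\FF_d^1=(0)$ and $z$ is a boundary.
\end{proof}

To construct $h$, fix a linear order on the vertices of $G$.

\begin{Definition}[Fold of a tree]
Let $S$ be a finite subtree of $T$ with at least two vertices. \emph{Mark}
those leaves of $S$ whose label is largest among the labels of its leaves. The
\emph{fold} $r_S$ sends each marked leaf to its neighbor in $S$, and fixes the
other vertices of $S$.
\end{Definition}

The marked leaves share a label, so no two are adjacent, and each edge of $S$
is either fixed or collapsed to its unmarked end. A subtree that contains a
leaf of $S$ and some other vertex also contains the neighbor of that leaf.
Hence:
\begin{enumerate}
\item[(a)] $r_S:S\to S$ is a graph map, it is not onto, and
$r_S(t)\simeq t$ for all $t\in S$;
\item[(b)] $r_S(S')\subseteq S'$ for every subtree $S'\subseteq S$ with at
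least two vertices.
\end{enumerate}

\begin{Definition}[Prism of a cube]\label{prism}
Let $\sigma$ be a non-degenerate $d$-cube, $d\ge 1$, and let $\tilsig$ be a
lift, with image $S$. Since $\sigma$ is not constant, $S$ has at least two
vertices. Define $H:Q_{d+1}\to S$ by
\[
H(0,a)=r_S\tilsig(a),\qquad H(1,a)=\tilsig(a)\qquad(a\in Q_d).
\]
This is a graph map by (a), and we set $h(\sigma)=pH$. For degenerate $\sigma$
we set $h(\sigma)=0$.
\end{Definition}

A label-preserving automorphism $g$ carries the marked leaves of $S$ to those
of $gS$. Replacing $\tilsig$ by $g\tilsig$ therefore replaces $H$ by $gH$, and
so $h(\sigma)$ does not depend on the lift.

As an illustration, let $G$ be the pentagon with vertices $1<\dots<5$ in cyclic
order, and list the values of a cube in colexicographic order. The $2$-cube
$\sigma=(1,2,2,3)$ is a cycle, and it lifts to a path with labels $1,2,3$.
Folding $3$ onto $2$ gives $\sigma'=(1,2,2,2)$, and folding $2$ onto $1$ then
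gives a constant cube. The two prisms are
\[
h(\sigma)=(1,1,2,2,2,2,2,3),\qquad h(\sigma')=(1,1,1,2,1,2,1,2).
\]
Their boundaries are $\sigma-\sigma'$ and $\sigma'$, so $\sigma$ is a boundary.

\begin{proof}[Proof of Theorem~\ref{fold}]
Let $\tilsig$, $S$, and $H$ be as in Definition~\ref{prism}, so that $S$ has
$k$ vertices. The two faces of $pH$ in the first direction are $pr_S\tilsig$
and $\sigma$. Expanding both boundaries, we obtain
\begin{equation}\label{identity}
\sigma-\partial h(\sigma)-h(\partial\sigma)
=pr_S\tilsig+\sum_{i=1}^d(-1)^i\big(\Delta_i^--\Delta_i^+\big),
\end{equation}
where $\Delta_i^\pm=pf_{i+1}^\pm H-h(f_i^\pm\sigma)$. The cube $pr_S\tilsig$
has size less than $k$ by (a), so it suffices to show that each $\Delta_i^\pm$
lies in $\FF_d^{k-1}$.

Fix $i$ and a sign. Put $\tau=f_i^\pm\sigma$, and let $S'\subseteq S$ be the
image of its lift $\tiltau=f_i^\pm\tilsig$. Then $\Delta_i^\pm=pK-h(\tau)$,
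where $K=f_{i+1}^\pm H$ is given by
\[
K(0,b)=r_S\tiltau(b),\qquad K(1,b)=\tiltau(b)\qquad(b\in Q_{d-1}).
\]
There are three cases.
\begin{enumerate}
\item \emph{$\tau$ is degenerate.} Then so is $\tiltau$, because adjacent
vertices of $T$ have different labels. Hence $pK$ is degenerate, and both terms
of $\Delta_i^\pm$ are zero.
\item \emph{$\tau$ is non-degenerate and $S'=S$.} Then $pK=h(\tau)$ by
Definition~\ref{prism}, so $\Delta_i^\pm=0$.
\item \emph{$\tau$ is non-degenerate and $S'\ne S$.} Since $d-1\ge 1$, the cube
$\tau$ is not constant, and $S'$ has at least two vertices. By (b), $K$ takes
its values in $S'$. By Definition~\ref{prism}, $h(\tau)$ also has a lift with
values in $S'$. Thus both terms of $\Delta_i^\pm$ have size less than $k$.
\qedhere
\end{enumerate}
\end{proof}

\section{Final Remarks}

The proof produces an explicit filling. Write $E=I-\partial h-h\partial$. A
$d$-cube has size at most $2^d$, so $E^{2^d-1}$ vanishes on $\CC_d(G)$ for
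$d\ge 2$. Every cycle $z$ of such a dimension therefore satisfies
\[
z=\partial\sum_{j=0}^{2^d-2}h(E^jz),
\]
and the number of folding steps is bounded independently of $G$.

It is essential to look for leaves in $T$ rather than in $G$. For example, the
$5$-cube $a\mapsto a_1+\dots+a_5 \bmod 5$ in the pentagon covers every edge, so
its image has no leaves, whereas its lift has a path on six vertices as its
image.

The assumption $d\ge 2$ enters in case (3) above. A vertex is a constant cube
that is not degenerate, and it need not be preserved by the fold. The
assumption on $3$-cycles and $4$-cycles enters only through (T2), which serves
only to show that lifts exist. For an arbitrary connected graph, the same proof
shows that the subcomplex spanned by the cubes that do lift to $T$ has no
homology above dimension $1$. For triangle-free graphs, compare
\cite[\S 4]{JB}.

\end{document}
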